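\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sph}{\mathbb S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\calC}{\mathcal C}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Minimal annuli with prescribed curves at infinity]{Embedded minimal annuli in
$\HH^2\times\RR$ with prescribed curves at infinity}
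\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider properly embedded minimal annuli in $\HH^2\times\RR$ whose asymptotic boundary
consists of two disjoint $\calC^{2,\alpha}$ graphs over $\partial_\infty\HH^2$. We compute the degree of
the boundary map on an open dense set of such pairs, with no symmetry assumption and no upper bound on the
vertical distance between the curves. It is given by a signed count of critical points of this distance, and when it
is nonzero both curves can be prescribed exactly. We deduce that any two graphs bound a properly embedded annulus
once one of them is translated and tilted, which was known only for Alexandrov-embedded annuli. We also show
that a generic pair with a rotational symmetry bounds an annulus if and only if the curves are less than $\pi$ apart
at some point.
\end{abstract}

\maketitle

\section{Introduction}

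We are concerned with properly embedded minimal annuli in $\HH^2\times\RR$ whose two ends are horizontal, that is,
asymptotic to graphs over the circle $\sph^1=\partial_\infty\HH^2$. The simplest examples are the vertical catenoids.
They are bounded by two parallel circles, and exist exactly when the circles are less than $\pi$ apart. The problem is
to decide which other pairs of curves bound such an annulus.

We work in the disc model, write $z=re^{i\theta}$, and call the height $t$. Gradients and divergences on $\HH^2$ are
Euclidean, while distances and diameters are hyperbolic. Asymptotic boundaries are taken in
$\overline{\HH^2}\times\overline{\RR}$.

For a single curve $t=\gamma(\theta)$ the asymptotic Plateau problem was solved by Nelli and Rosenberg \cite{NR}: the
curve bounds a unique entire minimal graph. Many other curves have been filled by minimizing area, or shown by barriers
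not to be fillable; see \cite{ST,KM,Co}. Minimization is of no help with annuli, since already the catenoids are
unstable. The closest work to ours is that of Ferrer, Mart\'in, Mazzeo and Rodr\'iguez \cite{FMMR}, whose results are,
as far as we know, the best available. To state them, let $\calX=\calC^{2,\alpha}(\sph^1)^2$, call
$g=\gamma^+-\gamma^-$ the \emph{gap} of a pair $\Gamma=(\gamma^+,\gamma^-)\in\calX$, and put
\[
\fC=\{\Gamma\in\calX: g>0\}.
\]
Let $\fA$ be the space of properly embedded minimal annuli with asymptotic boundary in $\fC$, and let
$\Pi:\fA\to\fC$ assign to an annulus its boundary. Write $R_m$ for the rotation by $2\pi/m$ about $\{0\}\times\RR$.
It is shown in \cite{FMMR} that
\begin{enumerate}[(a)]
\item $\Gamma\notin\Pi(\fA)$ if $\min g>\pi$ (Corollary 5.2 there);
\item $\Gamma\in\Pi(\fA)$ if $\Gamma\in\fC$ is $R_m$-invariant, $m\ge2$, and $\max g<\pi$ (Theorem 1.1);
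\item any pair bounds an Alexandrov-embedded minimal annulus after a suitable translation and tilt of $\gamma^+$
(Theorem 1.2).
\end{enumerate}
The annuli in (c) may have self-intersections, and the tilted curves may cross. Our first result shows that both can be
avoided.

\begin{theorem}\label{th:tilt}
For every $(\gamma^+,\gamma^-)\in\calX$ there are constants $a_0,a_1,a_2$ such that
$(\gamma^++a_0+a_1\cos\theta+a_2\sin\theta,\ \gamma^-)$ lies in $\fC$ and bounds a properly embedded minimal annulus.
Unless $g$ is a linear combination of $1,\cos\theta,\sin\theta$, the set of such constants has nonempty interior.
\end{theorem}

The second covers the range left open between (a) and (b). Its hypothesis holds when $\max g<\pi$, and in general
after almost every vertical translation of $\gamma^+$.

\begin{theorem}\label{th:sym}
Let $\Gamma\in\fC$ be $R_m$-invariant, $m\ge2$, and let $\pi$ be a regular value of $g$. Then $\Gamma$ bounds a properly
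embedded minimal annulus if and only if $\min g<\pi$. In that case it bounds an $R_m$-invariant one.
\end{theorem}

Our main result needs neither symmetry nor tilting. Let $v^\pm$ be the entire minimal graphs with boundary values
$\gamma^\pm$, and set $w=v^+-v^-$. This function is $\calC^{2,\alpha}$ on the closed disc and equals $g$ on $\sph^1$.
We call $\Gamma\in\fC$ \emph{generic} if $\pi$ is a regular value of $g$ and $\nabla w\ne0$ at every point of $\sph^1$
where $g<\pi$. For such a pair let $I(\Gamma)$ be the Brouwer degree of $g'$ at $0$ on the open set
$\{g<\pi,\ w_r<0\}\subset\sph^1$. When $g$ is a Morse function,
\[
I(\Gamma)=\sum_{g'(p)=0,\ g(p)<\pi,\ w_r(p)<0}\sign g''(p).
\]

\begin{theorem}\label{th:main}
The generic pairs form an open dense subset of $\fC$, over which $\Pi$ is proper. If $\Gamma$ is generic and
$\min g<\pi$, then, with the sign convention of \S\ref{sec:manifold},
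\[
\deg(\Pi,\Gamma)=I(\Gamma)-1 .
\]
In particular, if $I(\Gamma)\ne1$ then $\Gamma$ bounds a properly embedded minimal annulus, and it bounds at least
$|I(\Gamma)-1|$ of them if it is a regular value of $\Pi$.
\end{theorem}

By (a), the remaining generic pairs bound no annulus. For curves less than $\pi$ apart the formula has a simple
geometric meaning.

\begin{corollary}\label{co:crit}
Suppose that $0<g<\pi$ and that $\nabla w\ne0$ on $\sph^1$. Then $\deg(\Pi,\Gamma)$ is the number of critical points of
$w$ in $\HH^2$, counted with multiplicity. Thus $\Gamma$ bounds a properly embedded minimal annulus whenever the minimal
discs spanned by $\gamma^+$ and $\gamma^-$ can be made tangent by a vertical translation.
\end{corollary}

\begin{remark}
One would like a necessary and sufficient condition, and Theorem \ref{th:main} is not one. We prove in
\S\ref{sec:zero} that the condition of Corollary \ref{co:crit} is also necessary for small perturbations of parallel
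circles in a fixed direction, but that the converse of the theorem is false. Among the generic pairs with $I=1$, some
bound an annulus and some do not, and we do not determine which. We also explain there, in Remark \ref{re:conflict}, why
our results disagree with those on ``admissible'' pairs in \cite[\S9]{FMMR}.
\end{remark}

The proofs use degree theory in the manner of White \cite{W1}. From \cite{FMMR} we take the manifold of annuli, the flux
identities, the use of White's area estimates, and the idea of coupling a tilt to the position of the neck. The main new
step is to locate the loss of compactness. A neck can become long only at points of $\sph^1$ where $g=\pi$, and, if there
are finitely many of these, only where also $g'=0$. A neck of bounded size can escape only to points where $g<\pi$ and
$\nabla w=0$. We join $\Gamma$ to a pair which bounds no annulus by a path along which the first event never occurs, and
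we count the occurrences of the second. This scheme, and the shape of the formula, are modelled on the Nirenberg problem
\cite{CY,CGY,CL} and its one-dimensional analogue \cite{ACW}, with fluxes in place of the Kazdan--Warner identities.

Sections \ref{sec:prelim}--\ref{sec:manifold} collect what we need about graphs, necks, fluxes and the degree. The
compactness results are in \S\ref{sec:compact}. Theorem \ref{th:main} is proved in \S\ref{sec:degree}, and Theorems
\ref{th:tilt} and \ref{th:sym} in \S\ref{sec:plateau}.

\section{Vertical catenoids and minimal graphs}\label{sec:prelim}

\subsection{Model surfaces}
For $0<h<\pi$ there is a vertical catenoid of height $h$, unique up to isometry \cite{NR}. The diameter $\Delta(h)$ of its
neck increases continuously from $0$ to $\infty$ with $h$. Each half is a graph over the exterior of the neck, smooth up to
$r=1$. We use the following known facts.
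\begin{enumerate}
\item[(F1)] A complete connected minimal surface with two ends, each a vertical graph asymptotic to a horizontal circle, is
a catenoid \cite[Theorem 2.1]{NST}.
\item[(F2)] The Jacobi fields on a catenoid which vanish at infinity form a two-dimensional space, generated by horizontal
translations \cite[Proposition 2.2]{FMMR}.
\item[(F3)] The ends of a properly embedded minimal disc or annulus lying in a slab of height less than $\pi$ are vertical
graphs. This is the slab theorem of Collin, Hauswirth and Rosenberg \cite{CHR}.
\item[(F4)] For an arc $J\subset\sph^1$ and $b-a>\pi$, the boundary of $J\times[a,b]$ spans a minimal disc, the \emph{tall
rectangle}. Its slice at each height in $(a,b)$ is a curve equidistant from the geodesic joining the ends of $J$ \cite{ST}.
\end{enumerate}

\subsection{Minimal graphs}
Write the hyperbolic metric as $\varrho^{-2}|dz|^2$, so that $\varrho=(1-r^2)/2$ in the disc and $\varrho=y$ in the upper
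half-plane $\{z=x+iy:y>0\}$. The graph of $u$ is minimal when
\[
\Div P(\nabla u)=0,\qquad P(q)=\frac{q}{\sqrt{1+\varrho^2|q|^2}} .
\]
We use the following standard properties of uniformly bounded solutions, often without comment.
\begin{enumerate}
\item[(G1)] At a definite distance from the finite boundary of the domain, $\varrho|\nabla u|$ is bounded \cite{Sp}. There
$u$, and the difference of two solutions, satisfy uniformly elliptic linear equations in divergence form. So the
Harnack inequality and the boundary H\"older estimate of \cite[Chapter 8]{GT} apply. In particular, the boundary values on a
short arc have little influence at a given interior point, and finitely many ideal points may be disregarded in the maximum
principle.
\item[(G2)] Near an ideal arc on which the boundary values are bounded in $\calC^{2,\alpha}$, so is $u$; compare
\cite[Proposition 3.1]{KM}. Indeed $u$ is H\"older up to the arc by (G1). Interior estimates then make the coefficient
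$(1+\varrho^2|\nabla u|^2)^{-1/2}$ H\"older up to the arc, and Schauder theory applies. If the boundary values converge in
$\calC^{2,\alpha}$, a subsequence of the solutions does too. The Hopf lemma holds along such an arc.
\end{enumerate}
Two consequences of the maximum principle will be used repeatedly. Raising $\gamma^+$ without changing $\gamma^+(p)$
decreases $w_r(p)$. If $g$ is not constant, then
\begin{equation}\label{eq:hopf}
w_r<0\ \text{ where } g=\min g,\qquad w_r>0\ \text{ where } g=\max g .
\end{equation}

We can also force the sign of $w_r(p)$ by a sharp peak or well. For $p\in\sph^1$ and $\delta>0$ let
\[
\psi_{p,\delta}=\frac{\delta^2}{\delta^2+x^2},\qquad x=\tan\frac{\theta-p}{2}.
\]
This is a smooth function on $\sph^1$, and $x$ is the boundary coordinate of a half-plane model in which $p=0$.

\begin{lemma}\label{le:peak}
Let $(\Gamma,\beta,p)$ range over a compact subset of $\calX\times\calC^{2,\alpha}(\sph^1)\times\sph^1$ on which
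$\beta(p)>0$. Then for the pair $(\gamma^+\pm\beta\psi_{p,\delta},\gamma^-)$ we have $w_r(p)\to\pm\infty$ uniformly as
$\delta\to0$.
\end{lemma}

\begin{proof}
Take a sequence $\delta\to0$ along which $(\Gamma,\beta,p)$ converges, and dilate the half-plane by $1/\delta$. The top
curve converges locally in $\calC^{2,\alpha}$ to $\gamma^+(p)\pm\beta(p)/(1+x^2)$. By (G2) a subsequence of the graphs $v^+$
converges, locally in $\calC^2$ up to the boundary, to a bounded solution with these boundary values. This solution has a
strict extremum at $0$, so its normal derivative there is not zero. Hence $\pm v^+_r(p)\ge c/\delta$, while $v^-_r(p)$ stays
bounded.
\end{proof}

\section{The neck of a minimal annulus}\label{sec:neck}

Let $A\in\fA$. By \cite[Proposition 3.2]{FMMR} and (G2), the ends of $A$ are graphs of functions $u^\pm$ which are
$\calC^{2,\alpha}$ up to $r=1$. Let $\nu$ be the unit normal whose vertical component $\nu_3$ tends to $1$ on the top end.
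Since $A$ is embedded, $\nu_3\to-1$ on the bottom end. We call the compact set $V=\{\nu_3=0\}$ the \emph{neck}. The next
lemma is contained in \cite[Proposition 3.6]{FMMR}. We include a short proof by Rad\'o's method (see \cite{HMW}).

\begin{lemma}\label{le:neck}
The neck is a smooth connected closed curve, and $d\nu_3\ne0$ along it.
\end{lemma}

\begin{proof}
Fix $q\in\sph^1$ and use a half-plane model with $q=\infty$. In the orthonormal frame $E_1=y\partial_x$, $y\partial_y$,
$\partial_t$, the normal is a map to the unit sphere. It extends continuously to the sphere obtained by adding a point at
each end of $A$.

The critical points of $x|_A$ are the points where $\nu=\pm E_1$. There $A$ is tangent to a totally geodesic plane
$\{x=\mathrm{const}\}$. So each critical point is isolated and has negative index, equal to $-1$ only if the shape operator
is nonzero. This index is also the local degree of $\nu$. As both ends are graphs, the Poincar\'e--Hopf theorem shows that
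the indices add up to $-2$. The points with $\nu=E_1$ contribute $\deg\nu$, and so do those with $\nu=-E_1$. Hence exactly one
point has $\nu=E_1$, and the shape operator is invertible there.

Every point of $V$ arises in this way from exactly one $q$, which depends continuously on the point. Thus $V$ is homeomorphic
to $\sph^1$. Along $V$ the gradient of $\nu_3$ is, up to sign, the image of $\partial_t$ under the shape operator, so it does
not vanish.
\end{proof}

Let $Z=Z(A)\subset\HH^2$ be the projection of $V$. It is compact and connected. The projection of $A$ is a covering over the
unbounded component of $\HH^2\setminus Z$, so over this whole component $A$ consists of the two graphs $u^-<u^+$. Comparison
with vertical translates of the graphs of $v^\pm$ gives
\begin{equation}\label{eq:between}
v^-(z)<t<v^+(z)\qquad\text{for }(z,t)\in A .
\end{equation}

We define the \emph{center} $\bc(A)\in\HH^2$ by integrating the projection of $V$ against arclength in the hyperboloid model,
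and normalizing. (This is not the center used in \cite{FMMR}.) It is equivariant under isometries. It lies in the convex hull
of $Z$, hence within distance $\diam Z$ of every point of $Z$.

\section{Fluxes}\label{sec:flux}

By \eqref{eq:between} and the Hopf lemma,
\[
\mu^+=(u^+_r-v^+_r)\,d\theta,\qquad \mu^-=(v^-_r-u^-_r)\,d\theta
\]
are positive measures on $\sph^1$. They are equivariant under isometries of $\HH^2$. Let $K$ be a Killing field of $\HH^2$. It
extends smoothly to $\sph^1$, where it equals $\xi\partial_\theta$, and every $\xi$ in the span of $1,\cos\theta,\sin\theta$
occurs. We need a localized form of the flux identities of \cite[\S4]{FMMR}.

\begin{lemma}\label{le:flux}
There are closed $1$-forms $\alpha,\alpha_K$ on $A$ such that, for every smooth function $\chi$ on the closed disc,
\begin{equation}\label{eq:local}
\sum_\pm\int_{\sph^1}\chi\,u^\pm_r\,d\theta=\int_A d\chi\wedge\alpha,\qquad
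\sum_\pm\int_{\sph^1}\chi\,\xi\,(\gamma^\pm)'u^\pm_r\,d\theta=\int_A d\chi\wedge\alpha_K .
\end{equation}
These forms depend continuously on the $2$-jet of $A$. Where $A$ is the graph of a function $u$ and $|\nu_3|>1/2$, their
coefficients are continuous functions of $(z,\nabla u)$ up to $r=1$. Moreover
\begin{equation}\label{eq:balance}
\int_{\sph^1}\xi\,(\gamma^+)'\,d\mu^+=\int_{\sph^1}\xi\,(\gamma^-)'\,d\mu^- .
\end{equation}
\end{lemma}

\begin{proof}
The conormal flux of a Killing field is a closed $1$-form on a minimal surface. On a graph, put
$W=(1+\varrho^2|\nabla u|^2)^{1/2}$. The fluxes of $\partial_t$ and of $K$ across a curve equal the Euclidean fluxes, across its
projection, of $P(\nabla u)$ and of $\varrho^{-2}K-\mathcal J$ respectively, where
\[
\mathcal J=(Ku)\,P(\nabla u)-\varrho^{-2}(W-1)K .
\]
The fields $P(\nabla u)$ and $\mathcal J$ extend continuously to $r=1$, with radial components $u_r$ and $\xi\gamma'u_r$. The
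field $\varrho^{-2}K$ is divergence free, so its flux form is $dH_K$ for a function $H_K$ on $\HH^2$.

Let $\alpha$ be the flux form of $\partial_t$. Let $\alpha_K$ be $d(s(\nu_3)H_K)$ minus the flux form of $K$, where $s$ is smooth
and $s(\nu_3)=\sign\nu_3$ for $|\nu_3|\ge1/2$. On each end $\alpha_K$ measures the flux of $\mathcal J$, and Stokes' theorem
gives \eqref{eq:local}. The same argument for the entire graphs gives $\int\xi(\gamma^\pm)'v^\pm_r\,d\theta=0$. Subtracting this
from \eqref{eq:local} with $\chi=1$ yields \eqref{eq:balance}.
\end{proof}

For $a=a_1+ia_2\in\CC$ write $\ell_a=a_1\cos\theta+a_2\sin\theta$. Taking $\xi=\ell_a'$ in \eqref{eq:balance} gives the following
special case of \cite[Proposition 5.6]{FMMR}.

\begin{corollary}\label{co:tilt}
If $h$ is a constant and $a\ne0$, then $(h+\ell_a,0)\notin\Pi(\fA)$.
\end{corollary}

\section{The manifold of annuli and the degree}\label{sec:manifold}

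The space $\fA$ is a smooth Banach manifold, and $\Pi$ is a smooth Fredholm map of index $0$
\cite[Theorems 6.1 and 7.1]{FMMR}. We recall why. Surfaces near $A$ are written as graphs along a transverse vector field which is
vertical near infinity. The minimal surface equation is then uniformly elliptic on the compact annulus $\overline A$. Its
linearization $L:\calC^{2,\alpha}(\overline A)\to\calC^{0,\alpha}(\overline A)$ is onto by unique continuation, so the implicit
function theorem applies. The kernel and cokernel of $D\Pi$ are those of the Dirichlet problem for $L$. By Lemma \ref{le:neck} and
interior regularity, $\bc$ is smooth and $\diam Z$ is continuous on $\fA$.

The Dirichlet problem for $L-s$ is invertible for all large $s$. This orients $\Pi$ in the sense of \cite{BF1,BF2}, the sign of a
regular point being $(-1)^{\text{Morse index}}$ as in \cite{W1}. More generally, let $B$ be a smooth map from an open subset of
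$\HH^2$ to $\calX$. Then $\Pi-B\circ\bc$ is Fredholm of index $0$, because $D\bc$ has finite rank, and it inherits an orientation
through the homotopy $\Pi-sB\circ\bc$, $0\le s\le1$. If its zero set in an open set $\calU\subset\fA$ is compact, it has an integer
degree $\deg(\Pi-B\circ\bc,\calU)$. This degree is additive in $\calU$, is invariant under homotopies of $B$ with compact total zero
set, and vanishes if there are no zeros \cite{BF1,BF2}. We write $\deg(\Pi,\Gamma)=\deg(\Pi-\Gamma,\fA)$. All of this applies
equally to $R_m$-invariant annuli and pairs, using invariant functions throughout.

\begin{lemma}\label{le:cat}
At a catenoid, $D\bc$ is an isomorphism on $\ker D\Pi$, and $\{(\ell_a,0):a\in\CC\}$ is a complement to the image of $D\Pi$. For
a real $2\times2$ matrix $T$, the operator
\[
\phi\longmapsto D\Pi(\phi)-(\ell_{T D\bc(\phi)},0)
\]
is invertible if and only if $T$ is. Its sign is then $\epsilon_0\sign\det T$, where $\epsilon_0=\pm1$ is the same for all
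catenoids.
\end{lemma}

\begin{proof}
By (F2), $\ker D\Pi$ is the plane of infinitesimal horizontal translations. This gives the first claim, and shows that the image
has codimension $2$. Suppose that $(\ell_a,0)$ is in the image. Differentiating \eqref{eq:balance} along a corresponding curve in
$\fA$ gives $\int\xi\ell_a'\,d\mu^+=0$, and the choice $\xi=\ell_a'$ forces $a=0$.

With respect to the splittings $\ker D\bc\oplus\ker D\Pi$ and $\operatorname{im}D\Pi\oplus\CC$, the operator is block diagonal. One
block is an isomorphism independent of $T$, and the other is $-TD\bc$. The last claims follow, since the catenoids form a connected
family.
\end{proof}

From now on we reverse the orientation of $\Pi$ if necessary, so that $\epsilon_0=-1$.

\section{Compactness}\label{sec:compact}

In this section $A_n$ is a sequence in $\fA$, and $\Gamma_n$, $Z_n$, $u_n^\pm$, $v_n^\pm$, $\mu_n^\pm$ are the associated objects.
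We pass to subsequences without comment. In particular we assume that $Z_n$ converges in the Hausdorff topology of the closed disc,
and we say that $Z_n$ \emph{accumulates} at the points of the limit set.

\subsection{Limits of sequences in $\fA$}
We rely on two theorems of White \cite{W2,W3}.

\begin{theorem}\label{th:white}
Let $\Sigma_n$ be properly embedded minimal surfaces without boundary in $\HH^2\times\RR$. Let $Y$ be the set of points in every
neighborhood of which the areas of $\Sigma_n$ are unbounded.
\begin{enumerate}[(i)]
\item $Y$ is closed. If it lies on one side of a connected, properly embedded minimal surface and touches it, then it contains that
surface.
\item If $Y$ is empty and the genus of $\Sigma_n$ is bounded, then a subsequence converges to a smooth, properly embedded minimal
surface, with constant multiplicity on each component. The convergence is smooth on the components of multiplicity one.
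\end{enumerate}
\end{theorem}

\begin{lemma}\label{le:limit}
Let $S\subset\sph^1$ be finite. Suppose that the $\Gamma_n$ are uniformly bounded, that they converge in
$\calC^{2,\alpha}_{\mathrm{loc}}(\sph^1\setminus S)$ to a pair with positive gap, and that $Z_n$ accumulates at no point of
$\sph^1\setminus S$. Then $u_n^\pm\to u^\pm$ locally in $\calC^{2,\alpha}$ on a neighborhood $U$ of $\sph^1\setminus S$ in the closed
disc. Moreover, $A_n$ converges smoothly with multiplicity one to a properly embedded minimal surface $\Sigma$, every component of
which meets $U\times\RR$.
\end{lemma}

\begin{proof}
The first claim follows from (G2), and we may take $u^-<u^+$ on $U$. Choose $T$ so that $|t|\le T$ on all the $A_n$. The set $Y$ of
Theorem \ref{th:white} misses $U\times\RR$.

Suppose that $(z_0,t_0)\in Y$. Take an entire minimal graph $\phi$ with continuous boundary values in $[0,2T+2]$, equal to $2T+2$ on
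$S$. By (G1), we can support these values so close to $S$ that $\phi(z_0)<1$. Then $t-\phi>-T-1$ at $(z_0,t_0)$, while
$\limsup(t-\phi)\le-T-2$ along any divergent sequence in $Y$. So $t-\phi$ has a maximum on $Y$. By Theorem \ref{th:white}(i), $Y$
contains an entire graph, which is impossible. Hence $Y$ is empty, and Theorem \ref{th:white}(ii) gives a limit $\Sigma$.

The same argument, with the ordinary maximum principle, shows that every component of $\Sigma$ meets $U\times\RR$. There the
multiplicity is one.
\end{proof}

The case $S=\varnothing$ gives the following.

\begin{corollary}\label{co:conv}
If $\Gamma_n$ converges in $\fC$ and the $Z_n$ stay in a compact subset of $\HH^2$, then a subsequence of $A_n$ converges in $\fA$.
\end{corollary}

We now look at necks which approach infinity. In the half-plane model, call $A_n$ a \emph{blow-up sequence} with heights $t^-<t^+$ if
\begin{itemize}
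\item the $\Gamma_n$ are uniformly bounded and converge to the constants $(t^+,t^-)$ in
$\calC^{2,\alpha}_{\mathrm{loc}}(\RR\setminus\{0\})$, and
\item each $Z_n$ meets the semicircle $|z|=1$.
\end{itemize}

\begin{lemma}\label{le:recenter}
Suppose that the $\Gamma_n$ are uniformly bounded and converge in $\calC^{2,\alpha}$ near $p\in\sph^1$, with limiting values $t^-<t^+$
at $p$. Suppose that $Z_n$ accumulates at $p$, and take a half-plane model with $p=0$. Then there are points $x_n+iy_n\to0$ of $Z_n$
such that, after the isometries $z\mapsto(z-x_n)/y_n$, the sets $Z_n$ accumulate at no point of $\RR$ and $\Gamma_n\to(t^+,t^-)$ in
$\calC^{2,\alpha}_{\mathrm{loc}}(\RR)$.
\end{lemma}

We call this operation \emph{recentering} at $p$. It produces a blow-up sequence with $i\in Z_n$.

\begin{proof}
Take $z_n\in Z_n$ with $z_n\to0$ and put $\eta_n=|z_n|^{1/2}$. Let $x_n+iy_n$ minimize $y+\eta_n|x|$ on $Z_n$. The minimum is at most
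$2\eta_n^2$, so $x_n,y_n\to0$. On $Z_n$ we have $y\ge y_n-\eta_n|x-x_n|$, which becomes $y\ge1-\eta_n|x|$ in the new coordinates.
\end{proof}

\begin{proposition}\label{pr:blowup}
A blow-up sequence has a subsequence with the following properties.
\begin{enumerate}[(a)]
\item $\liminf(\mu_n^++\mu_n^-)(J)>0$ for some compact set $J\subset\RR\setminus\{0\}$.
\item If $t^+-t^-<\pi$, then $\diam Z_n$ is bounded.
\item If $\diam Z_n$ is bounded, then $t^+-t^-<\pi$ and $\diam Z_n\to\Delta(t^+-t^-)$. After horizontal translations which bring their
centers to a fixed point, the $A_n$ converge smoothly to the catenoid with that center and with boundary at the heights $t^\pm$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $Z_n$ accumulates at a point of $\RR\setminus\{0\}$, we recenter there. The conclusions for the new sequence imply those for the old
one. So we may assume that Lemma \ref{le:limit} applies with $S=\{0,\infty\}$, and that the $Z_n$ meet a fixed compact set. The limit
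$\Sigma$ then has a vertical tangent plane at a point which is a limit of points of the necks. Let $\Sigma_0$ be the component
containing this point. By (G1) and (G2), $v_n^\pm\to t^\pm$ locally in $\calC^2$ away from $S$. By \eqref{eq:between}, $\Sigma$ lies in
the slab $t^-\le t\le t^+$.

If (a) fails, the normal derivatives of $u^\pm$ vanish on $\RR\setminus\{0\}$. The Hopf lemma gives $u^\pm\equiv t^\pm$. Then every
component of $\Sigma$ is a horizontal slice, which is false for $\Sigma_0$.

For (b) we first show that the planar surface $\Sigma_0$ is a disc or an annulus. Otherwise it contains a pair of pants whose three
boundary curves are not contractible in $\Sigma_0$. One of the corresponding curves in the annulus $A_n$ bounds a disc. By the convex hull
property these discs stay in a compact set, so they converge to a disc in $\Sigma_0$, a contradiction. By (F3), the points of $\Sigma_0$
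with vertical tangent plane now lie in the interior of a compact domain. The corresponding domain in $A_n$ meets the neck, and its boundary
does not. Since the neck is connected, it lies in this domain.

In (c) the $Z_n$ stay in a compact set. So $\Sigma$ is an annulus whose ends are bounded graphs, with boundary values $t^\pm$ away from
$S$. By (G1) they take these values on $S$ as well. By (F1), $\Sigma$ is a catenoid. The necks converge smoothly, and hence so do their
centers and diameters.
\end{proof}

\subsection{Long necks}

\begin{proposition}\label{pr:long}
Suppose that $\Gamma_n\to\Gamma$ in $\fC$ and $\diam Z_n\to\infty$. Let $S\subset\sph^1$ be the nonempty set where $Z_n$ accumulates. Then
$g=\pi$ on $S$. If the set $\{g=\pi\}$ is finite, then also $g'=0$ on $S$.
\end{proposition}

\begin{proof}
Let $p\in S$ and recenter at $p$. Proposition \ref{pr:blowup}(b) gives $g(p)\ge\pi$. Suppose that $g(p)>\pi$, and let $\Sigma$ be the limit
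of the recentered sequence, given by Lemma \ref{le:limit} with the single exceptional point $\infty$. Choose $t^-<a<b<t^+$ with $b-a>\pi$,
and consider the tall rectangles over $[-s,s]$, $s>0$, between the heights $a$ and $b$. Their closures miss the asymptotic boundary of
$\Sigma$. For small $s$ they lie between the two graphs which form $\Sigma$ near $0$. By the maximum principle none of them meets $\Sigma$.
They cover $\HH^2\times(a,b)$, so letting $a\to t^-$ and $b\to t^+$ shows that $\Sigma$ lies in two slices. This is impossible, because
$\Sigma$ has a vertical tangent plane. Thus $g(p)=\pi$.

Now let $\{g=\pi\}$ be finite and suppose that $g'(p)\ne0$, say $g'(p)>0$. We first bound $\mu_n^\pm$ near $p$. Choose a cutoff function
$\chi\ge0$ on the closed disc, equal to $1$ near $p$. Take its support so small that it contains no other point of $S$, and that
$(\gamma_n^+)'\ge c_1>c_2\ge(\gamma_n^-)'$ on it for large $n$. Lemma \ref{le:limit} applies to the original sequence, and $d\chi$ vanishes
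near $S$. So the right-hand sides of \eqref{eq:local} are bounded. With $\xi=1$ and $m_n^\pm=\int\chi\,d\mu_n^\pm$ we obtain
\[
|m_n^+-m_n^-|\le C,\qquad c_1m_n^+-c_2m_n^-\le C .
\]
Hence $m_n^\pm$ is bounded.

Return to the recentered sequence. It has $\max_{Z_n}|z|\to\infty$. Let $s_n\to\infty$ be the smaller of this maximum and $y_n^{-1/2}$. The
connected set $Z_n$ meets every semicircle $|z|=s$ with $1\le s\le s_n$, and $\mu_n=\mu_n^++\mu_n^-$ has bounded mass on $[-s_n,s_n]$. Divide
$[1,s_n]$ into intervals $[s/L_n,sL_n]$, so that $L_n$ and the number of intervals both tend to infinity. For one of them,
$\mu_n\{s/L_n<|x|<sL_n\}\to0$. Dilating by $1/s$ gives a blow-up sequence which contradicts Proposition \ref{pr:blowup}(a).
\end{proof}

To remove a component of $\{g>\pi\}$ we must let a maximum of $g$ pass through the level $\pi$, and Proposition \ref{pr:long} does not cover
this moment. The next lemma shows that nothing goes wrong if the maximum is the tip of a thin spike.

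Let $g_0$ be a smooth positive function with $\pi$ as a regular value. Suppose that $g_0=\pi/2$ on an arc $|x|\le2x_0$ around $p$, where
$x=\tan((\theta-p)/2)$. Let $\chi$ be a smooth nonincreasing function of $|x|$, equal to $1$ for $|x|\le x_0$ and to $0$ for $|x|\ge2x_0$. Put
\begin{equation}\label{eq:spike}
g_\lambda=g_0+\lambda\chi\psi_{p,\delta},\qquad 0\le\lambda\le\pi .
\end{equation}
Each set $\{g_\lambda=\pi\}$ is finite. The only critical point at level $\pi$ is $p$, for $\lambda=\pi/2$.

\begin{lemma}\label{le:spike}
If $\delta$ is small, then $\diam Z$ is bounded on the set of annuli with boundary $(g_\lambda,0)$, $0\le\lambda\le\pi$. The same holds for
$R_m$-invariant annuli if $g_0$ is invariant and disjoint spikes are added at all points of the orbit of $p$.
\end{lemma}

\begin{proof}
If this fails for some $\delta$, Proposition \ref{pr:long} shows that the long necks accumulate at $p$ and that $\lambda\to\pi/2$. So if it
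fails for a sequence $\delta_n\to0$, we can choose $A_n$ with $\lambda_n\to\pi/2$ and $\diam Z_n\to\infty$, such that $Z_n$ meets
$\{|z|\le\delta_n\}$ in the half-plane model. Let $s_n=\max_{Z_n}|z|$.

If $s_n/\delta_n\to\infty$, dilating by $1/\min(s_n,\delta_n^{1/2})$ gives a blow-up sequence with heights $0$ and $\pi/2$. This contradicts
Proposition \ref{pr:blowup}(b). So $Z_n\subset\{|z|\le L\delta_n\}$ for some $L\ge1$. For invariant annuli this is already absurd.

In the case of one spike we drop the index $n$ and apply \eqref{eq:balance} to the dilation field. This gives
$\int x\,\partial_xg_\lambda\,d\mu^+=0$. The integrand is nonpositive for $|x|\le2x_0$, at most $-c$ on $[2L\delta,3L\delta]$, and bounded for
$|x|\ge2x_0$. Therefore
\begin{equation}\label{eq:nearfar}
\mu^+[2L\delta,3L\delta]\le C\,\mu^+\{|x|\ge2x_0\}.
\end{equation}
The function $d=v^+-u^+$ is positive for $|z|>L\delta$ and vanishes on the ideal boundary, where $\mu^+=d_y\,dx$. Let $d_0$ be its maximum on
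$|z|=2L\delta$. After a dilation by $1/\delta$, the equation for $d$ has uniformly $\calC^1$ coefficients on $3L/2\le|z|\le4L$, by (G2). So the
boundary Harnack inequality and the Hopf lemma give $\mu^+[2L\delta,3L\delta]\ge c\,d_0$.

On the other hand $d\le d_0$ for $|z|\ge2L\delta$. The boundary H\"older estimate in the coordinate $-2L\delta/z$ gives $d\le Cd_0\delta^\beta$
for $|z|\ge x_0$, with $\beta>0$. By Schauder estimates, $\mu^+\{|x|\ge2x_0\}\le Cd_0\delta^\beta$. This contradicts \eqref{eq:nearfar} for small
$\delta$.
\end{proof}

\subsection{Escaping necks}

\begin{proposition}\label{pr:escape}
Suppose that $\Gamma_n\to\Gamma$ in $\fC$, that $\diam Z_n$ is bounded, and that $\bc(A_n)\to p\in\sph^1$. Then
\[
g(p)<\pi,\qquad \diam Z_n\to\Delta(g(p)),\qquad \nabla w(p)=0 .
\]
More generally, if $\eta_n>0$ and $\nabla v_n^\pm/\eta_n\to X^\pm$ in $\calC^1$ on the closed disc, then $X^+(p)=X^-(p)$.
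\end{proposition}

\begin{proof}
By Lemma \ref{le:recenter} and Proposition \ref{pr:blowup}(c), the annuli, seen from their centers, converge to a catenoid of height $g(p)$. This
gives the first two claims. The third is the case $\eta_n=1$ of the last, which we now prove. Let $f>0$ be the vertical flux of the catenoid. After
rotations, $p$ is the point $z=1$ and $\bc(A_n)=1-\eps_n$. In the coordinate $\zeta=(z-1)/\eps_n$ the disc tends to the half-plane
$\operatorname{Re}\zeta<0$, and the center is $\zeta=-1$.

Consider the top end, and drop the indices $n$ and $+$. Fix $R>1+\sup\diam Z_n$. Let $D$ be the hyperbolic disc of radius $R$ about the center,
$\bn$ its Euclidean outward normal, and $\Omega$ its exterior. Let $M=P'(\nabla v)$, a symmetric and uniformly elliptic matrix which is bounded in
$\calC^{1,\alpha}$ on the closed unit disc. On $\Omega$ put
\[
d=v-u>0,\qquad b=P(\nabla v)-P(\nabla u).
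\]
By (G1) and the bound $|P''|\le C\varrho$,
\begin{equation}\label{eq:b}
\Div b=0,\qquad b\cdot\nabla d\ge c|\nabla d|^2,\qquad |b-M\nabla d|\le C\varrho|\nabla d|^2,
\end{equation}
with constants independent of $n$ and $R$. On $\partial D$, as $n\to\infty$,
\begin{equation}\label{eq:circle}
M\to\mathrm{Id},\qquad d\to d_R,\qquad -b\cdot\bn\,ds\to f\,d\omega .
\end{equation}
Here $d_R=O(e^{-R})$ is a constant. The measure $\omega$ is normalized hyperbolic arclength, which is also the harmonic measure of $D$ at $\zeta=-1$.
In the limit $\partial D$ has length $2\pi\sinh R$ in the $\zeta$-plane.

\emph{Step 1.} We claim that, for large $R$,
\begin{equation}\label{eq:energy}
\limsup_{n\to\infty}\frac1\eps\int_\Omega\varrho|\nabla d|^2\le Ce^{-R}.
\end{equation}
Let $\Phi$ solve $\Div(M\nabla\Phi)=-1$ on the unit disc, with $\Phi=0$ on $\sph^1$. Then $c\varrho\le\Phi\le C\varrho$ and $|\nabla\Phi|\le C$. By
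\eqref{eq:b},
\begin{align*}
\Div\Bigl(\Phi\,d\,b-\tfrac12d^2M\nabla\Phi\Bigr)
&=\Phi\,b\cdot\nabla d+d\,\nabla\Phi\cdot(b-M\nabla d)+\tfrac12d^2\\
&\ge(c-Cd)\,\varrho|\nabla d|^2 .
\end{align*}
By the maximum principle $d\le2d_R$ on $\Omega$ for large $n$, so $c-Cd\ge c/2$ when $R$ is large. The vector field vanishes on $\sph^1$. Therefore
\[
\int_\Omega\varrho|\nabla d|^2\le C\int_{\partial D}\bigl(\varrho\,d\,|b\cdot\bn|+d^2\bigr)\,ds .
\]
Now $\varrho/\eps$ tends to the harmonic function $-\operatorname{Re}\zeta$, whose $\omega$-mean is $1$. By \eqref{eq:circle}, the last integral divided by
$\eps$ tends to $fd_R+2\pi d_R^2\sinh R$. This proves \eqref{eq:energy}.

\emph{Step 2.} For a Killing field $K$ let $\varphi=Kv/\eta_n$. Then $|\nabla\varphi|\le C$. Also $\Div(M\nabla\varphi)=0$, since the flow of $K$ carries
solutions to solutions. So the divergence of $\varphi b-d\,M\nabla\varphi$ is $\nabla\varphi\cdot(b-M\nabla d)$, and its outward flux through $\sph^1$ is
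$-\int\varphi\,d\mu$. Hence
\begin{equation}\label{eq:green}
\int_{\sph^1}\varphi\,d\mu=\int_{\partial D}(d\,M\nabla\varphi-\varphi b)\cdot\bn\,ds+O\Bigl(\int_\Omega\varrho|\nabla d|^2\Bigr).
\end{equation}
Take first $K=\partial_\theta$. Since $\partial D$ shrinks to $p$,
\[
\int_{\sph^1}\varphi\,d\mu\longrightarrow f\,X^+(p)\cdot\partial_\theta .
\]
Next take $K=(z^2-1)/2$, for which $\xi=\sin\theta$. Near $\partial D$, the function $\varphi/\eps$ of $\zeta$ converges in $\calC^1$ to the linear function
$X^+(p)\cdot\zeta$. This is harmonic, so its normal derivative has integral zero over $\partial D$, and its $\omega$-mean is its value at $-1$. Divide
\eqref{eq:green} by $\eps$, and let $n\to\infty$ and then $R\to\infty$. By \eqref{eq:circle} and \eqref{eq:energy},
\[
\frac1\eps\int_{\sph^1}\varphi\,d\mu\longrightarrow-f\,X^+(p)\cdot\partial_r .
\]
The same two limits hold for the bottom end with $X^-$ in place of $X^+$, using $d=u^--v^-$ and $b=P(\nabla u^-)-P(\nabla v^-)$. On $\sph^1$ we have
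$\varphi^\pm=\xi(\gamma_n^\pm)'/\eta_n$. So \eqref{eq:balance} says that $\int\varphi\,d\mu$ is the same for the two ends. Thus both components of
$X^+(p)-X^-(p)$ vanish.
\end{proof}

\section{The degree of the boundary map}\label{sec:degree}

We begin with the first assertion of Theorem \ref{th:main}.

\begin{lemma}\label{le:generic}
The generic pairs form an open dense subset of $\fC$, over which $\Pi$ is proper. Both $\deg(\Pi,\Gamma)$ and $I(\Gamma)$ are constant along paths of generic
pairs. Every generic pair is joined by such a path to a smooth pair whose gap is a Morse function.
\end{lemma}

\begin{proof}
Openness and the constancy of $I$ follow from the continuity of $\Gamma\mapsto w$. Suppose that $\Pi(A_n)$ converges to a generic pair. Then $\diam Z_n$ is
bounded by Proposition \ref{pr:long}, and $\bc(A_n)$ stays in a compact set by Proposition \ref{pr:escape}. Corollary \ref{co:conv} gives properness, and hence
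the constancy of the degree.

By Sard's theorem, a small tilt and translation make any gap a Morse function with $\pi$ as a regular value. Now add to $\gamma^+$ a small nonnegative bump
supported away from the critical points. By the Hopf lemma this strictly decreases $w_r$ at each of them, and so makes the pair generic. This proves density.

Finally, mollification preserves $\calC^{2,\alpha}$ bounds. By (G2), $w$ therefore changes little in $\calC^1$ along the segment from $\Gamma$ to a fine
mollification. If $\Gamma$ is generic, so is the whole segment. We finish with a small tilt.
\end{proof}

\subsection{A count near infinity}
We shall let the boundary curves depend on the center of the annulus. For $\rho<1$ put $\rho'=(1+\rho)/2$. Fix a smooth function $\kappa_\rho:[0,\rho']\to[0,1]$
which vanishes on $[0,\rho]$, has positive derivative on $(\rho,\rho']$, and equals $1$ at $\rho'$. Given a smooth family of pairs $B(\theta,\kappa)\in\fC$,
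$0\le\kappa\le1$, set
\[
F_B(A)=\Pi(A)-B(\theta,\kappa_\rho(r)),\qquad\text{where }\bc(A)=re^{i\theta}.
\]
Write $g_{\theta,\kappa}$ and $w_{\theta,\kappa}$ for the functions $g$ and $w$ of the pair $B(\theta,\kappa)$.

Let $B$ range over a compact set of such families. By Corollary \ref{co:conv}, the zeros with $|\bc|\le\rho'$ and $\diam Z\le R$ form a compact set. Suppose that
$\rho_n\to1$, and that $A_n$ are zeros with $\rho_n\le|\bc(A_n)|\le\rho_n'$ and $\diam Z_n\le R$. By Proposition \ref{pr:escape}, any limit $(B,\theta,\kappa)$ of
their parameters satisfies
\begin{equation}\label{eq:star}
g_{\theta,\kappa}'(\theta)=0,\qquad \partial_rw_{\theta,\kappa}(\theta)=0,\qquad \diam Z_n\to\Delta(g_{\theta,\kappa}(\theta)).
\end{equation}

Fix $h_0\in(0,\pi)$, a closed arc $J$ with midpoint $p$, and $\sigma=\pm1$. We call a smooth family $B:J\times[0,1]\to\fC$ a \emph{box of sign $\sigma$} if, for all
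$(\theta,\kappa)$,
\begin{gather*}
g_{\theta,\kappa}(\theta)<h_0,\qquad \sign g'_{\theta,\kappa}(\theta)=\sigma\sign(\theta-p),\\
\partial_rw_{p,0}(p)<0<\partial_rw_{p,1}(p).
\end{gather*}
By \eqref{eq:hopf}, an example is given, for any $\gamma^-$ and small $\eta>0$, by
\begin{equation}\label{eq:model}
B=\bigl(\gamma^-+h_0/2+\ell_{a(\theta,\kappa)},\ \gamma^-\bigr),\qquad a=\eta e^{i\theta}\bigl(2\kappa-1+i\sigma(\theta-p)\bigr).
\end{equation}
Let $\calU_J$ be the set of $A\in\fA$ with $\diam Z<\Delta(h_0)$ whose center $re^{i\theta}$ has $\rho<r<\rho'$ and $\theta$ in the interior of $J$.

\begin{lemma}\label{le:box}
If $B$ is a box of sign $\sigma$ and $\rho$ is close enough to $1$, then $\deg(F_B,\calU_J)=-\sigma$.
\end{lemma}

\begin{proof}
For a box, \eqref{eq:star} forces $\theta=p$, $0<\kappa<1$ and $\lim\diam Z_n<\Delta(h_0)$. So along a path of boxes, and for $\rho$ near $1$, there are no zeros on
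$\partial\calU_J$. The degree is then defined and constant.

Any two boxes $B_0,B_1$ of sign $\sigma$ are joined by such a path. To see this, take $\beta>0$ smaller than all their gaps, and let
\[
Q(\theta,\kappa)=\bigl(\beta(1-2\kappa)(1-\psi_{\theta,\delta}),\,0\bigr).
\]
This vanishes to second order at the point $\theta$. It raises the top curve when $\kappa=0$ and lowers it when $\kappa=1$. So $B_j+sQ$ is a box for $0\le s\le1$. If
$\delta$ is small, Lemma \ref{le:peak} shows that $(1-s)B_0+sB_1+Q$ is also a box.

It remains to compute the degree for \eqref{eq:model} with $\gamma^-=0$. By Corollary \ref{co:tilt}, a zero must have $a=0$, that is, $\theta=p$ and $\kappa=1/2$. By (F1)
there is exactly one zero, the catenoid with the corresponding center. The Jacobian of $a$ with respect to the center has sign $\sigma$ there. Lemma \ref{le:cat} gives the
degree $\epsilon_0\sigma=-\sigma$.
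\end{proof}

\subsection{The change of the degree along a path}

\begin{proposition}\label{pr:path}
Let $\Gamma_\tau$, $0\le\tau\le1$, be a path in $\fC$ whose endpoints are generic with Morse gaps. Suppose that
\begin{enumerate}[(i)]
\item $\diam Z$ is bounded on $\bigcup_\tau\Pi^{-1}(\Gamma_\tau)$;
\item $\partial_rw_\tau(p)>0$ whenever $g_\tau(p)=\pi$ and $g_\tau'(p)=0$.
\end{enumerate}
Then $\deg(\Pi,\Gamma_0)-I(\Gamma_0)=\deg(\Pi,\Gamma_1)-I(\Gamma_1)$.
\end{proposition}

\begin{proof}
By compactness we can choose $h_0<\pi$ so close to $\pi$ that $\Delta(h_0)$ exceeds the bound in (i), that (ii) holds with $h_0$ in place of $\pi$, and that $g_0$ and $g_1$
have no critical values in $[h_0,\pi]$. For $\theta\in\sph^1$ and $0\le\kappa\le1$ put
\[
B_\tau(\theta,\kappa)=\Bigl(\gamma_\tau^+-\frac\kappa2\,g_\tau\,(1-\psi_{\theta,\delta}),\ \gamma_\tau^-\Bigr)\in\fC .
\]
This equals $\Gamma_\tau$ when $\kappa=0$. At the point $\theta$ its gap has the same value and derivative as $g_\tau$, and $\partial_rw_{\theta,\kappa}(\theta)$ is
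nondecreasing in $\kappa$. By Lemma \ref{le:peak} we can fix $\delta$ so that $\partial_rw_{\theta,1}(\theta)>0$ for all $\tau$ and $\theta$. Let
\[
\calU=\{A\in\fA:\ |\bc(A)|<\rho',\ \diam Z<\Delta(h_0)\}.
\]

We claim that $F_{B_\tau}$ has no zero on $\partial\calU$ when $\rho$ is near $1$. A zero with $|\bc|\le\rho$ has boundary $\Gamma_\tau$, so it lies in $\calU$ by (i). If the
claim fails, we therefore get a limit satisfying \eqref{eq:star} with either $\kappa=1$ or $g_\tau(\theta)=h_0$. In the first case $\partial_rw_{\theta,\kappa}(\theta)>0$ by the
choice of $\delta$. In the second case it is positive by (ii) and monotonicity. Both contradict \eqref{eq:star}. Thus $\deg(F_{B_\tau},\calU)$ does not depend on $\tau$.

Now let $\tau$ be $0$ or $1$. Let $p_j$ be the critical points of $g_\tau$ at which $g_\tau<\pi$ and $\partial_rw_\tau<0$, and let $J_j$ be small disjoint arcs centered at them.
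The restriction of $B_\tau$ to $J_j\times[0,1]$ is a box of sign $\sign g_\tau''(p_j)$. By genericity and monotonicity, \eqref{eq:star} can hold only with $\theta=p_j$ for some $j$
and $0<\kappa<1$. So for $\rho$ near $1$, each zero in $\calU$ has $|\bc|<\rho$ or lies in one of the sets $\calU_{J_j}$. The zeros of the first kind make up the compact set
$\Pi^{-1}(\Gamma_\tau)$. By additivity and Lemma \ref{le:box},
\[
\deg(F_{B_\tau},\calU)=\deg(\Pi,\Gamma_\tau)-\sum_j\sign g_\tau''(p_j)=\deg(\Pi,\Gamma_\tau)-I(\Gamma_\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{le:generic} we may assume that $\Gamma$ is smooth and $g$ is Morse. We construct a path to which Proposition \ref{pr:path} applies. On any part of the path where $\pi$
is a regular value of the gap, (i) holds by Proposition \ref{pr:long} and (ii) is vacuous.

First move $\gamma^-$ to $0$, keeping $g$ fixed. Since $\min g<\pi$, the set $\{g>\pi\}$ consists of $k\ge0$ open arcs. Suppose that $k\ge1$. Choose $g_0$ as in \eqref{eq:spike} so that
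$\{g_0>\pi\}$ consists of $k-1$ arcs, and take $\delta$ small. Then $\{g_\pi>\pi\}$ consists of $k$ arcs. An isotopy of the circle which matches the arcs, followed by a linear
interpolation, joins $g$ to $g_\pi$ through positive functions with $\pi$ as a regular value. Now decrease $\lambda$ from $\pi$ to $0$. Here (i) holds by Lemma \ref{le:spike} and (ii) by
Lemma \ref{le:peak}.

After $k$ such steps the gap is less than $\pi$ everywhere, and we interpolate linearly to $\Gamma_1=(\pi/2+\cos\theta,0)$. By \eqref{eq:hopf} this pair is generic with $I=1$, and by
Corollary \ref{co:tilt} its degree is $0$. Hence $\deg(\Pi,\Gamma)-I(\Gamma)=-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:crit}]
The function $w$ is a nonconstant solution of a linear elliptic equation with smooth coefficients and no zeroth order term. So its critical points are isolated, and the index of each is
minus its multiplicity. If $N$ is the total multiplicity, then $\nabla w$ has winding number $-N$ along $\sph^1$, and the loop $(w_r,g')$ has winding number $-N-1$. Counting the crossings of
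this loop with the negative horizontal axis gives $-I(\Gamma)$. Thus $I(\Gamma)-1=N$.
\end{proof}

\begin{remark}
It is asked in \cite[\S9]{FMMR} whether $\Pi$ fails to be proper away from the catenoids. It does. By Theorem \ref{th:main}, $\Pi$ is not proper over any path which joins two generic pairs
with $\min g<\pi$ and different values of $I$.
\end{remark}

\section{The asymptotic Plateau problem}\label{sec:plateau}

\subsection{Solutions up to a translation and a tilt}

\begin{proof}[Proof of Theorem \ref{th:tilt}]
Suppose first that $g$ is a combination of $1,\cos\theta,\sin\theta$. Then every pair in the box \eqref{eq:model} has the required form. By Lemma \ref{le:box}, one of them bounds an annulus in
$\fA$.

Otherwise, the function $a\mapsto\min(g+\ell_a)$ is continuous and tends to $-\infty$ as $|a|\to\infty$, so it has a maximum. Translate and tilt $\gamma^+$ so that this maximum is attained at
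$a=0$ and equals $0$. The set $E=\{g=0\}$ contains two distinct points $p_1,p_2$, for if it were a single point a small tilt would raise the minimum. Since $g$ is not constant, $g(q)>0$ at some
point $q$. Let $\ell$ be a combination of $1,\cos\theta,\sin\theta$ which vanishes at $p_1$ and $p_2$ and is positive on the arc between them not containing $q$.

By \eqref{eq:hopf} there is a neighborhood $U$ of $E$ on which $w_r<0$ for the pair $(\gamma^++\eta\ell,\gamma^-)$, for all small $\eta>0$. Let $G=g+\eta\ell$, and choose a regular value $c$ of $G$
with $0<c<\eta\max\ell$. If $\eta$ is small, then
\[
\{G\le c\}\subset U,\qquad G(q)>c,\qquad \min G>c-\pi .
\]
The set $\{G<c\}$ contains $p_1$ and $p_2$. It omits $q$ and the maximum point of $\ell$, which separate them. So it consists of $k\ge2$ arcs.

Consider the pair $(\gamma^++\eta\ell+\pi-c,\gamma^-)$. Its gap is positive, and is less than $\pi$ exactly on these arcs. A vertical translation does not change $w_r$, so the pair is generic. On
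each arc $G'$ goes from negative to positive values, so $I=k$. By Theorem \ref{th:main}, this pair and all nearby pairs have degree $k-1\ge1$.
\end{proof}

\subsection{Solutions with rotational symmetry}

\begin{proof}[Proof of Theorem \ref{th:sym}]
Since $\pi$ is a regular value, $\min g\ne\pi$. If $\min g>\pi$ there is no annulus, by \cite[Corollary 5.2]{FMMR}.

Let $\min g<\pi$. Join $\Gamma$ linearly to a fine mollification. Then carry out the construction in the proof of Theorem \ref{th:main} on the quotient circle $\sph^1/R_m$, lowering one orbit of
spikes at a time and ending at the parallel circles $(\pi/2,0)$. By Proposition \ref{pr:long} and Lemma \ref{le:spike}, $\diam Z$ is bounded for the invariant annuli with boundary on this path. Their
centers are at the origin, so by Corollary \ref{co:conv} they form a compact set. Thus the degree of $\Pi$ restricted to invariant annuli and pairs is the same at both ends of the path.

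By (F1), the only invariant annulus bounded by $(\pi/2,0)$ is the centered catenoid. By (F2) it has no nonzero invariant Jacobi field vanishing at infinity. So the degree is $\pm1$.
\end{proof}

\subsection{Pairs of degree zero}\label{sec:zero}
Near parallel circles, the condition of Corollary \ref{co:crit} is sharp in the following sense.

\begin{proposition}\label{pr:small}
Let $0<h<\pi$ and $k^\pm\in\calC^{2,\alpha}(\sph^1)$. Let $H$ be the harmonic extension of $k^+-k^-$, and suppose that $\nabla H\ne0$ on $\sph^1$. Then for all small $\eta>0$, the pair
$(h+\eta k^+,\eta k^-)$ bounds a properly embedded minimal annulus if and only if $H$ has a critical point in the disc.
\end{proposition}

\begin{proof}
As $\eta\to0$, Schauder estimates show that $\nabla v^\pm/\eta$ converges in $\calC^1$ to the gradient of the harmonic extension of $k^\pm$. So $\nabla w$ and $\nabla H$ have the same winding number
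on $\sph^1$, and Corollary \ref{co:crit} gives one implication.

Conversely, suppose that there are annuli $A_n$ for $\eta_n\to0$. By Proposition \ref{pr:long}, $\diam Z_n$ is bounded. By the last part of Proposition \ref{pr:escape}, the centers stay in a compact set.
So $A_n$ converges in $\fA$ to a catenoid with some center $z_0$. Both measures $\mu_n^\pm$ converge to the same positive multiple of the harmonic measure $\omega$ of the disc at $z_0$. Dividing
\eqref{eq:balance} by $\eta_n$, we find
\[
0=\int_{\sph^1}\xi\,(k^+-k^-)'\,d\omega=(KH)(z_0)
\]
for every Killing field $K$, since $KH$ is harmonic. Thus $\nabla H(z_0)=0$.
\end{proof}

\begin{remark}\label{re:conflict}
Theorem 9.10 of \cite{FMMR} asserts that a pair with $0<g<\pi$ bounds an annulus whenever the loop $((\gamma^+)',(\gamma^-)')$ avoids the origin and has even nonzero winding number. Proposition
\ref{pr:small} gives a counterexample. Let $k=\cos\theta+\frac13\cos2\theta$, $k^-=k'$ and $k^+=k+k'$. Since $k'$ has four simple zeros, the winding number is $-2$. But $H=\operatorname{Re}(z+z^2/3)$ has no
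critical point in the closed disc.

The discrepancy comes from \cite[Theorem 8.5]{FMMR}, according to which both $(\gamma^\pm)'$ vanish at the point to which a neck escapes. Its proof, in Claim 8.7 there, passes to the limit in the flux of a
sequence of translated Killing fields which is not bounded. Proposition \ref{pr:escape} takes the place of that statement. Nothing in the present paper depends on \cite[\S\S8--10]{FMMR}.
\end{remark}

Finally, we show that degree zero does not imply nonexistence.

\begin{proposition}
There are generic pairs with $0<g<\pi$ and $I=1$ which bound a properly embedded minimal annulus.
\end{proposition}

\begin{proof}
Fix the centered catenoid bounded by $(h,0)$. By Lemma \ref{le:cat}, the map $(A,a)\mapsto(\Pi(A)-(\ell_a,0),\,\bc(A))$ is a local diffeomorphism at this catenoid and $a=0$. So for any smooth $k$ there is a smooth
curve $(A_\eta,a_\eta)$ through this point with
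\[
\Pi(A_\eta)=(h+\eta k+\ell_{a_\eta},\ \eta k).
\]
If $a_\eta\ne0$ and $\eta$ is small, then by \eqref{eq:hopf} this pair is generic with $I=1$. We may therefore suppose that $a_\eta=0$ for all small $\eta$, whatever $k$ is, and seek a contradiction.

By \eqref{eq:balance} we have $\int\xi k'\,d(\mu^+_\eta-\mu^-_\eta)=0$. Differentiating at $\eta=0$ gives
\begin{equation}\label{eq:second}
\int_{\sph^1}\xi\,k'\,(\phi_r-\hat k_r)\,d\theta=0 .
\end{equation}
Here $\hat k$ is the harmonic extension of $k$, and $\phi=\frac12\partial_\eta(u^+_\eta+u^-_\eta)|_{\eta=0}$.

Let the upper half of the catenoid be the graph of $u$ over $r_0<r<1$, and put $M=P'(\nabla u)$. Then $\Div(M\nabla\phi)=0$ there, and $\phi=k$ on $\sph^1$. The product $\phi\nu_3$ is the part of a Jacobi field which is
odd under reflection in the plane of the neck. So $\phi$ is smooth up to the neck as a function on the catenoid. The energy $\int M\nabla\phi\cdot\nabla\phi$ is the Dirichlet integral on the upper half with the weight
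$\nu_3^2$, which vanishes on the neck. Hence $\phi$ is the unique minimizer of this energy among functions equal to $k$ on $\sph^1$.

For $k=\cos n\theta$, rotational symmetry now gives $\phi_r=\lambda_n\cos n\theta$ on $\sph^1$, where $\pi\lambda_n$ is the minimal energy. Since $M\le\mathrm{Id}$ and $r_0>0$, the competitor $r^n\cos n\theta$ shows that
$\lambda_n<n$. Given $\eps>0$ we have $M\ge(1-\eps)\mathrm{Id}$ on some annulus $r_1<r<1$, whence $\lambda_n\ge(1-\eps)\,n\tanh(n\log(1/r_1))$. So $\lambda_n/n\to1$, and the sequence $\lambda_n/n$ is not constant.

Choose $n\ge1$ with $n\lambda_{n+1}\ne(n+1)\lambda_n$, and take $k=\cos n\theta+\cos(n+1)\theta$ and $\xi=\sin\theta$. The integral in \eqref{eq:second} equals $\frac\pi2\bigl(n\lambda_{n+1}-(n+1)\lambda_n\bigr)\ne0$, a
contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACW} J. Ai, K.-S. Chou and J. Wei, \emph{Self-similar solutions for the anisotropic affine curve shortening problem}, Calc. Var. Partial Differential Equations 13 (2001).

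\bibitem{BF1} P. Benevieri and M. Furi, \emph{A simple notion of orientability for Fredholm maps of index zero between Banach manifolds and degree theory}, Ann. Sci. Math. Qu\'ebec 22 (1998).

\bibitem{BF2} P. Benevieri and M. Furi, \emph{On the concept of orientability for Fredholm maps between real Banach manifolds}, Topol. Methods Nonlinear Anal. 16 (2000).

\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{The scalar curvature equation on 2- and 3-spheres}, Calc. Var. Partial Differential Equations 1 (1993).

\bibitem{CY} S.-Y. A. Chang and P. Yang, \emph{Prescribing Gaussian curvature on $S^2$}, Acta Math. 159 (1987).

\bibitem{CL} W. Chen and C. Li, \emph{A priori estimates for prescribing scalar curvature equations}, Ann. of Math. 145 (1997).

\bibitem{CHR} P. Collin, L. Hauswirth and H. Rosenberg, \emph{Properly immersed minimal surfaces in a slab of $\HH\times\RR$, $\HH$ the hyperbolic plane}, Arch. Math. 104 (2015); arXiv:1304.1923.

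\bibitem{Co} B. Coskunuzer, \emph{Asymptotic Plateau problem in $\HH^2\times\RR$: tall curves}, arXiv:2006.01669.

\bibitem{FMMR} L. Ferrer, F. Mart\'in, R. Mazzeo and M. Rodr\'iguez, \emph{Properly embedded minimal annuli in $\HH^2\times\RR$}, Math. Ann. 375 (2019); arXiv:1704.07788. Statements are numbered as in the arXiv version.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HMW} D. Hoffman, F. Mart\'in and B. White, \emph{Morse--Rad\'o theory for minimal surfaces}, arXiv:2204.02024.

\bibitem{KM} B. Kloeckner and R. Mazzeo, \emph{On the asymptotic behavior of minimal surfaces in $\HH^2\times\RR$}, Indiana Univ. Math. J. 66 (2017); arXiv:1506.02838.

\bibitem{NR} B. Nelli and H. Rosenberg, \emph{Minimal surfaces in $\HH^2\times\RR$}, Bull. Braz. Math. Soc. 33 (2002); errata, 38 (2007).

\bibitem{NST} B. Nelli, R. Sa Earp and E. Toubiana, \emph{Maximum principle and symmetry for minimal hypersurfaces in $\HH^n\times\RR$}, Ann. Sc. Norm. Super. Pisa 14 (2015); arXiv:1211.2439.

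\bibitem{ST} R. Sa Earp and E. Toubiana, \emph{An asymptotic theorem for minimal surfaces and existence results for minimal graphs in $\HH^2\times\RR$}, Math. Ann. 342 (2008); arXiv:0712.2972.

\bibitem{Sp} J. Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\RR$}, Pure Appl. Math. Q. 3 (2007).

\bibitem{W1} B. White, \emph{The space of $m$-dimensional surfaces that are stationary for a parametric elliptic functional}, Indiana Univ. Math. J. 36 (1987).

\bibitem{W2} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. 102 (2016); arXiv:1207.3448.

\bibitem{W3} B. White, \emph{On the compactness theorem for embedded minimal surfaces in 3-manifolds with locally bounded area and genus}, Comm. Anal. Geom. 26 (2018); arXiv:1503.02190.

\end{thebibliography}

\end{document}
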